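# Iron Kα line of Kerr black holes with scalar hair: analytic profile and bounds on the hair for small horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr black holes with scalar hair interpolate between Kerr black holes ($q=0$) and boson stars ($q=1$), where $q$ is the fraction of the angular momentum carried by the scalar field. From three numerical solutions, Ni et al. argued that $q\simeq1$ implies an iron line that no Kerr model can fit. We compute the line by matched asymptotic expansions when the horizon is small compared with the scalar cloud. This region contains every $q\in(0,1)$ and borders the whole boson star boundary. The line of the inner disk is a lensed Kerr line with all energies multiplied by a factor $1-\delta$. We prove that $\delta>0$ for every boson star of the family, however compact. For dilute hair with any mass fraction $p$, including self-gravity, we prove $(1-403p/640)^3\le4\delta/(p\mu^2M^2)\le1$, where $\mu$ is the scalar mass and $M$ the total mass. Thus there are solutions with $q$ arbitrarily close to 1 whose lines are arbitrarily close to Kerr lines, and a good Kerr fit alone does not bound $q$. A measured spin together with a limit on $\delta$ does bound $q$ for dilute hair, and we give the bound explicitly. We also show that the line of a disk crossing the cloud determines $p$ without knowledge of the radial emissivity.

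## 1 Introduction

The uniqueness theorems single out the Kerr metric among the stationary black holes (BHs) of vacuum general relativity [1]. They do not extend to a massive complex scalar field, which can rotate in step with the horizon and form Kerr BHs with scalar hair (KBHsSH) [2]. The broad iron Kα line of an accretion disk [3] offers a way to look for such objects.

Ni et al. [4] computed this line for three numerical solutions, called III, IV and V, with $q=0.128$, $0.846$ and $0.998$. Kerr models failed to fit simulated Suzaku data for V, and simulated eXTP data of a binary for all three. They inferred that existing observations already disfavor $q$ close to 1, and left the exploration of the solution space open.

Later numerical work has treated Proca hair [5], epicyclic frequencies [6], disk structure [7], and images and polarization [8]. May, East and Siemonsen [9] obtained the redshift at the innermost stable circular orbit (ISCO) for about 6000 solutions, but no line profiles. Their scalar solutions have $\mu M_{\rm BH}>0.2$ and a cloud mass below about 12% of the BH mass. Smaller horizons are expensive to resolve because the BH and the cloud have very different sizes.

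Several consequences of this separation of scales are known. A dilute cloud leaves the horizon and the shadow close to Kerr [10, 11], and Ref. [12] proposes to weigh the cloud on the premise that the iron line returns the true spin. An extended halo redshifts the ringdown of a central BH [13]. Small BHs have been matched to boson stars in five-dimensional anti-de Sitter space [14]. We build on these ideas. To our knowledge, they have not been used to obtain the iron line of KBHsSH or its dependence on the amount of hair.

Here we find the line on a two-parameter region of the solution space, for arbitrary emissivity and with no assumption that the hair is light. The main results are the profile (3.3), the inequalities (2.5) and (2.10) for its shift, the bound (4.4) on $q$, and the inversion (4.6)–(4.7). The exclusion of configuration V in Ref. [4] is unaffected, but its extrapolation to all solutions with $q\simeq1$ fails.

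The inequalities are proved for the limiting equations. Their link to finite horizons is a matched asymptotic expansion: we assume that the numerically known family admits this expansion, and do not prove its convergence. No simulations or fits are performed.

Section 2 describes the spacetimes, Section 3 derives the line, Section 4 obtains the constraints, and Section 5 concludes. We set $G=c=\hbar=1$ and use the signature $(-+++)$.

## 2 Kerr black holes with scalar hair and a small horizon

KBHsSH solve the field equations of

$$
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-\partial_a\Phi^*\partial^a\Phi-\mu^2|\Phi|^2\right]. \tag{2.1}
$$

We consider the fundamental family, which is nodeless, reflection symmetric, and has azimuthal index 1. In quasi-isotropic coordinates, with $\varpi=r\sin\theta$ and $z=r\cos\theta$,

$$
ds^2=-e^{2F_0}dt^2+e^{2F_1}(d\varpi^2+dz^2)+e^{2F_2}\varpi^2(d\varphi-Wdt)^2,\qquad \Phi=\phi\,e^{i(\varphi-wt)}. \tag{2.2}
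$$

Regularity requires $w$ to equal the horizon angular velocity $\Omega_H$. The mass and angular momentum split into horizon and scalar parts, $M=M_{\rm BH}+M_{\rm S}$ and $J=J_{\rm BH}+J_{\rm S}$. We define

$$
p=M_{\rm S}/M,\qquad q=J_{\rm S}/J,\qquad \eta=\mu M .
$$

Let $M_0$ be the mass of the Kerr BH with the same horizon area and the same $J_{\rm BH}$, and let $\ell$ be the length scale of the hair. There are two limits in which $M_0/\ell\to0$:

1. **Star limit.** The horizon shrinks inside a fixed boson star of any compactness. Here $q\to1$.
2. **Dilute limit.** $\eta\to0$, with any $p\in(0,1)$. Here $\ell=M/\eta^2$.

### The inner geometry

The part of the outer metric produced by the hair is smooth at the center. Call its central values $e^{F_0}=\zeta\equiv1-\delta$ and $W=W_0$. Axial and reflection symmetry forbid terms linear in the distance from the center. After a constant rescaling of $\varpi$ and $z$, the coordinates

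$$
\bar t=\zeta t,\qquad \bar\varphi=\varphi-W_0t \tag{2.3}
$$

therefore bring this metric to Minkowski form, up to $O(r^2/\ell^2)$.

Near the center $\phi=O(r/\ell)$. When lengths are measured in units of $M_0$, the source in Einstein's equations is then $O(M_0^2/\ell^2)$. The leading inner metric is thus a stationary, axisymmetric vacuum solution with a regular horizon, and matching makes it asymptotically flat in the barred coordinates. By uniqueness [1] it is Kerr, with mass $M_0$. The corrections are $O(M_0/\ell)+O(r^2/\ell^2)$. In the dilute limit they carry a further factor $p\eta^2$, the size of the potential of the cloud.

The horizon generator is $\partial_t+\Omega_H\partial_\varphi=\zeta\partial_{\bar t}+(\Omega_H-W_0)\partial_{\bar\varphi}$. The inner BH thus has angular velocity $(w-W_0)/\zeta$, and its spin is

$$
a_*=\frac{4\alpha}{1+4\alpha^2},\qquad \alpha=\frac{M_0(w-W_0)}{\zeta}. \tag{2.4}
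$$

The scalar field also matches. At leading order it is proportional to $(r_s-M_0)\sin\theta\,e^{i\bar\varphi}$, with $r_s$ the Schwarzschild radial coordinate. This solves the static wave equation, is regular on the horizon, and grows like the outer field, $\phi\propto\varpi$.

### The shift in the star limit

The scalar field can violate the strong energy condition, so the usual maximum principle for the lapse does not fix the sign of $\delta$. Nevertheless, every boson star of the family satisfies

$$
\zeta<1 . \tag{2.5}
$$

The proof uses the focusing argument behind the magnification and light-cone theorems [15].

Let $o$ be the center at $t=0$, and let $S_t$ be the boundary of the region reached from $o$ by causal curves at time $t$. The metric is flat up to $O(1/r)$, so at late times this region contains the ball of radius $t-O(\ln t)$. Since $S_t$ encloses that ball, its area is at least $4\pi t^2[1-o(1)]$.

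Each point of $S_t$ is reached by a null geodesic from $o$ that has no earlier conjugate point and crosses every earlier $S_{t'}$. Normalize its tangent $k^a$ to unit energy for the observer at rest at $o$. Its Killing energy is then $\zeta$ and its angular momentum vanishes, so the affine parameter obeys $d\lambda/dt=e^{2F_0}/\zeta$. Hence $\lambda=(t/\zeta)[1+o(1)]$, uniformly over these geodesics.

Write the area element of the cone as $\mathcal R^2d\Omega$, with $d\Omega$ the solid angle at $o$. The Raychaudhuri equation and $R_{ab}k^ak^b=16\pi|k^a\partial_a\Phi|^2$ give

$$
\mathcal R''\le-8\pi|k^a\partial_a\Phi|^2\,\mathcal R,\qquad \mathcal R(0)=0,\quad \mathcal R'(0)=1 .
$$

Thus $\mathcal R\le\lambda$. Moreover, $\phi$ vanishes at $o$ and is nonzero off the axis. For an open set of directions, $k^a\partial_a\Phi$ is therefore nonzero somewhere on a short initial segment, and $\mathcal R\le(1-c)\lambda+{\rm const}$ with $c>0$. The area of $S_t$ is then at most $(4\pi-c')(t/\zeta)^2[1+o(1)]$, with $c'>0$. Comparing the two area estimates proves (2.5).

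### The shift in the dilute limit

For $\eta\to0$, the outer metric is $ds^2=-(1+2U)dt^2+(1-2U)d\mathbf x^2$ and the field equations reduce to the Schrödinger–Poisson system. In the rest of this section lengths are in units of $\ell$. Let $\psi=|\psi|e^{i\varphi}$ be the scalar profile, normalized to $\int|\psi|^2d^3x=1$. Then

$$
-\tfrac12\nabla^2\psi+\frac{U}{\eta^2}\psi=\frac{w-\mu}{\mu\eta^2}\psi,\qquad
U=-\eta^2\left[\frac{1-p}{r}+pV\right],\qquad
V(\mathbf x)=\int\frac{|\psi(\mathbf y)|^2}{|\mathbf x-\mathbf y|}d^3y . \tag{2.6}
$$

Quantities derived from (2.6) have relative errors $O(\eta^2)$. To this accuracy $M_0=M_{\rm BH}$, $\alpha=(1-p)\eta$ and $J_{\rm S}=M_{\rm S}/\mu$, so

$$
\frac{q}{1-q}=\frac{p}{(1-p)\,\alpha\,a_*}. \tag{2.7}
$$

This agrees with the quasi-Kerr horizon model of Ref. [10] at $\Omega_H=\mu$. For any small $\eta$, all values $q\in(0,1)$ occur as $p$ varies.

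Solutions of (2.6) are critical points of

$$
\mathcal E=T-(1-p)A-pD,\qquad T=\tfrac12\int|\nabla\psi|^2,\quad A=\int\frac{|\psi|^2}{r},\quad D=\tfrac12\int|\psi|^2V . \tag{2.8}
$$

We identify the fundamental solution with the minimizer of $\mathcal E$ at azimuthal index 1. Since $V(0)=A$, the shift is

$$
\delta=p\eta^2A . \tag{2.9}
$$

We now show that, for all $0<p<1$,

$$
\boxed{\;\tfrac14\,p\eta^2K^3\le\delta\le\tfrac14\,p\eta^2,\qquad K\equiv1-\tfrac{403}{640}\,p\;} \tag{2.10}
$$

*Upper bound.* Put $\tau=\sqrt{T/2}$. Stationarity of $\mathcal E$ under dilations gives

$$
4\tau^2=(1-p)A+pD,\qquad \mathcal E=-T. \tag{2.11}
$$

The lowest hydrogen level with azimuthal index 1 and charge $Z$ is $-Z^2/8$, so $T-ZA\ge-Z^2/8$. Taking $Z=4A$ gives $A\le\tau$. The same argument with the unrestricted ground level $-Z^2/2$, centered at an arbitrary point, gives $V\le2\tau$ and hence $D\le\tau$. Equation (2.11) then yields $A\le\tau\le1/4$. This part does not use minimality.

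*Lower bound.* Take the trial function $\psi\propto\varpi e^{-Zr/2}e^{i\varphi}$. For $Z=1$ its potential is

$$
V(r,\theta)=\int_0^\infty dy\,\frac{y^4e^{-y}}{24}\left[\frac1{r_>}-\frac{r_<^2}{5r_>^3}P_2(\cos\theta)\right], \tag{2.12}
$$

where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $y$. Integrating and rescaling,

$$
T=\frac{Z^2}{8},\qquad A=\frac Z4,\qquad D=\frac Z2\left(\frac{93}{512}+\frac1{25}\cdot\frac{45}{512}\right)=\frac{237}{2560}Z .
$$

The coefficient $93/512$ is the known monopole self-gravity term [9]. The trial energy is $Z^2/8-ZK/4$, which equals $-K^2/8$ at $Z=K$. By (2.11), the minimizer therefore has $\tau\ge K/4$.

Next we bound $D$ in terms of $A$. Let $d_\pm^2=(\varpi\pm\varpi')^2+(z-z')^2$. By Gauss's formula, the azimuthal average of $1/|\mathbf x-\mathbf x'|$ is the inverse of the arithmetic–geometric mean of $d_+$ and $d_-$. It is therefore at most $(d_+d_-)^{-1/2}$. The Cauchy–Schwarz inequality gives

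$$
(2D)^2\le\langle1/d_+\rangle\,\langle1/d_-\rangle ,
$$

where both points are averaged with weight $|\psi|^2$.

A translation of $\psi$ along the axis changes only the term $A$ in $\mathcal E$. Minimality thus implies $V\le A$ everywhere on the axis. Since $d_+$ is at least the distance from $\mathbf x'$ to the axis point at height $z$, we obtain $\langle1/d_+\rangle\le A$.

For the other factor, regard $h=\sqrt{2\pi\varpi}\,|\psi|$ as a normalized function on the $(\varpi,z)$ plane, extended by zero to $\varpi<0$. Integration by parts gives

$$
\int|\nabla h|^2d\varpi\,dz=\int\left(\big|\nabla|\psi|\big|^2+\frac{|\psi|^2}{4\varpi^2}\right)d^3x\le2T .
$$

The ground level of two-dimensional hydrogen is $-2Z^2$. Optimizing over $Z$ as before gives $\langle1/d_-\rangle\le2\|\nabla h\|\le4\tau$.

Hence $D\le\sqrt{\tau A}$. Also $A\le\sqrt{\tau A}$, because $A\le\tau$. Equation (2.11) now gives $4\tau^2\le\sqrt{\tau A}$, that is, $A\ge16\tau^3\ge K^3/4$. This proves (2.10).

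For small $p$ we can be more precise. The minimum of $T-s_1A-s_2D$ is homogeneous of degree two in $(s_1,s_2)$. The unperturbed level is nondegenerate at fixed azimuthal index, so perturbation theory gives this minimum as

$$
-\tfrac18s_1^2-\tfrac{237}{2560}s_1s_2-Cs_2^2+O(s_2^3/s_1),
$$

with $C$ a constant. Minus its derivative with respect to $s_1$ is $A$, and $C$ drops out. Therefore

$$
\delta=\tfrac14\,p\eta^2\left[K+O(p^3)\right]. \tag{2.13}
$$

Table 1 checks the dilute description against three published nonlinear solutions. We use (2.7) and $1-w/\mu=\eta^2(T+pD)$, evaluated on the trial function with $Z=K$. Although $\eta$ is not small, $q$ agrees within 3% and the binding energy within 20%.

| Solution | $\eta$ | $p$ | $q$ (published) | $q$ (here) | $1-w/\mu$ (published) | $1-w/\mu$ (here) |
|---|---|---|---|---|---|---|
| III [4] | 0.415 | 0.053 | 0.128 | 0.128 | 0.025 | 0.021 |
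| s3 [6] | 0.489 | 0.317 | 0.585 | 0.601 | 0.03 | 0.025 |
| s4 [6] | 0.615 | 0.818 | 0.988 | 0.989 | 0.03 | 0.025 |

*Table 1. Leading-order formulas compared with numerical solutions. The inputs are $\eta$ and $p$.*

## 3 Iron Kα line of KBHsSH with a small horizon

As in Ref. [4], the disk is thin and equatorial, follows circular geodesics, and does not emit inside the ISCO. We denote by $E_0$ the rest energy of the line and by $i$ the viewing angle.

### The inner disk

Let the emission extend to a radius $R\ll\ell$. It may depend arbitrarily on radius and on direction in the frame of the gas. We follow the photons forward in time and cut their paths at $r_m=\sqrt{R\ell}$.

Inside $r_m$, the gas orbits and the photon paths are those of Kerr up to $O(R/\ell)$. Consider a photon that in Kerr would escape with energy $\bar E$, angular momentum $L$ and polar angle $\theta$. From (2.3), $\partial_t=\zeta\partial_{\bar t}-W_0\partial_{\bar\varphi}$. Its true energy at infinity is therefore

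$$
E=\zeta\bar E+W_0L=\zeta\bar E\,[1+O(R/\ell)], \tag{3.1}
$$

because $L/\bar E=O(R)$ and $W_0=O(1/\ell)$.

At $r_m$ the photon moves along a line that misses the center by $O(R)$. The Kerr bending still to come is $O(M_0R/r_m^2)=O(M_0/\ell)$. On the scale $\ell$, the photon is thus launched from the center in the direction $\theta$. Let $\Theta(\theta)$ be the asymptotic polar angle of that geodesic in the outer metric. Smooth dependence on initial data gives

$$
i=\Theta(\theta)+O(R/\ell). \tag{3.2}
$$

Deflection in azimuth is irrelevant for an axisymmetric source.

Now count photons. The rate per unit $t$ is $\zeta$ times the rate per unit $\bar t$, while $dE=\zeta\,d\bar E$. These factors cancel in the photon flux per unit energy, $N$, and only the change of solid angle remains:

$$
\boxed{\;N(E,i)=\sum_{\theta:\ \Theta(\theta)=i}\left|\frac{d\cos\theta}{d\cos i}\right|N_{\rm Kerr}\!\left(\frac{E}{1-\delta};\,a_*,\theta\right)\;} \tag{3.3}
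$$

Here $N_{\rm Kerr}$ is the Kerr spectrum with the same emissivity. Rays that do not escape, or that hit the disk again, are omitted. The formula holds for binned spectra, away from caustics of $\Theta$. Its error is $O(R/\ell)$ in the star limit and $O(p\eta^2R/\ell)$ in the dilute limit.

The small outer radius is not essential to the limiting profile. For an emissivity $\propto r^{-\gamma}$ with $\gamma>2$, the fraction of photons emitted beyond $R$ is $O[(M_0/R)^{\gamma-2}]$, and we may take $M_0\ll R\ll\ell$. The derivation also never assumes a monochromatic source, so (3.3) applies to the whole reflection spectrum.

In the star limit, (2.4) gives $a_*\to0$. Along the entire $q=1$ boundary, the line therefore tends to a sum of Schwarzschild lines compressed by the central lapse of the star. By (2.5) and continuity, the compression is bounded away from zero on any compact arc of the boson star spiral that excludes the Newtonian endpoint.

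In the dilute limit the sum has one term. The weak-field deflection law gives

$$
\Theta=\theta-2\int_0^\infty\partial_\theta U\,\frac{dr}r .
$$

For small $p$ we may use (2.12). The coefficient of $P_2$ in $V$ integrates against $dr/r$ to $-\frac15(\frac13+\frac12)\frac14=-\frac1{24}$. Hence

$$
i=\theta+\delta\sin\theta\cos\theta . \tag{3.4}
$$

In a fit, the lensing is absorbed by the inclination and the normalization. Only the shift $\delta$ remains.

### Rings inside the cloud

In the dilute limit we can also treat rings at $r\sim\ell$, wherever circular orbits exist. Their speed is $v=(r\,\partial_rU)^{1/2}=O(\eta)$. For gas with four-velocity $u^a$ and angular velocity $\Omega$, we have $E_0/E=u^t(1-\Omega L/E)$, where

$$
u^t=1-U+\tfrac12v^2+O(\eta^4),\qquad \Omega L/E=v\sin i\cos\varphi+O(\eta^3).
$$

The azimuth is measured from the point of fastest approach, and $0<i<\pi/2$ is fixed. It follows that

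$$
\xi\equiv1-\frac{E_0}{E}=v\sin i\cos\varphi-\Delta+O(\eta^3),\qquad \Delta=\tfrac32v^2+H,\qquad H=-\partial_r(rU). \tag{3.5}
$$

The point mass drops out of $H$. Each ring therefore emits the profile of a Kerr ring with the same speed, displaced by $H(r)$. As $r/\ell\to0$ we have $H\to\delta$, in agreement with (3.3).

For small $p$, Eq. (2.12) gives, with $x=r/\ell$,

$$
\frac H\delta=e^{-x}\left(1+x+\frac{11x^2}{20}+\frac{13x^3}{60}\right)-\frac{24}{x^3}\left(1-e^{-x}\sum_{n=0}^6\frac{x^n}{n!}\right). \tag{3.6}
$$

This equals $1+x^2/20+\dots$ near the center, $1.02$ at $x=1$ and $0.92$ at $x=2$. The shift is thus nearly uniform out to $r\simeq2M/\eta^2$, which is $200M$ for $\eta=0.1$.

## 4 Constraints from X-ray observations

### A Kerr fit does not bound $q$

By (2.10), $\delta\le\eta^2/4$ for all $p$. The line (3.3) therefore tends to a Kerr line as $\eta\to0$, whatever the amount of hair. At fixed $q$, Eqs. (2.7) and (2.13) give

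$$
\delta\simeq\frac{q\,\eta^4}{1-q}\to0 .
$$

At fixed $j=J/M^2$ we have $p=\eta jq$ and $1-q\simeq4\eta/j$, so

$$
\delta\simeq\frac{j^4}{256}\,(1-q)^3 . \tag{4.1}
$$

Along this branch, the line approaches a Kerr line as $q\to1$. The branch exists for $j\le1$, the range accessible to superradiant growth from a Kerr BH [10].

We can quantify this without simulating an instrument. Take a detector with Gaussian energy resolution $\sigma$ that collects on average $N_L$ line photons. Compare (3.3) with the unshifted Kerr line of the same spin, angle $\theta$, emissivity and normalization.

For a photon of Kerr energy $\bar E$, the two responses are Gaussians separated by $\delta\bar E$. Their relative entropy is $\delta^2\bar E^2/2\sigma^2$. Relative entropy adds over photons, and it cannot increase when we forget $\bar E$, bin the counts or add a common continuum. For the full data it is thus at most $N_L\delta^2\langle\bar E^2\rangle/2\sigma^2$.

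By Pinsker's inequality, the total variation distance is at most the square root of half this quantity. A test whose two error probabilities sum to at most $1/2$ needs a distance of at least $1/2$. At leading order it therefore requires

$$
N_L\ge\frac{\sigma^2}{\delta^2\langle\bar E^2\rangle}. \tag{4.2}
$$

| $\eta$ | $p$ | $a_*$ | $q$ | $\delta\times6.4$ keV | Lower bound on $N_L$ |
|---|---|---|---|---|---|
| 0.0005 | 0.0005 | 0.002 | 0.998 | $2\times10^{-7}$ eV | $2\times10^{17}$ |
| 0.01 | 0.0096 | 0.040 | 0.961 | $1.5\times10^{-3}$ eV | $4\times10^{9}$ |
| 0.043 | 0.036 | 0.16 | 0.847 | 0.11 eV | $9\times10^{5}$ |
| 0.1 | 0.069 | 0.36 | 0.688 | 1.1 eV | $9\times10^{3}$ |

*Table 2. Equations (2.4), (2.7), (2.13) and (4.2) for $j=1$, $\sigma=100$ eV and $\langle\bar E^2\rangle^{1/2}=6.4$ keV. The last column is a necessary condition. A broad line with unknown parameters needs more photons.*

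The first row of Table 2 has the same $q$ as configuration V. Even the second row needs more line photons than the $3\times10^9$ total counts of the best eXTP simulation in Ref. [4]. If $E_0$ is a free parameter, as it was there, the shift is absorbed altogether.

### A bound from the spin and the shift

These counterexamples have small $a_*$, so a spin measurement removes them. Inverting (2.4) gives

$$
\alpha=\frac{a_*}{2\left(1+\sqrt{1-a_*^2}\right)} .
$$

Substituting $\eta=\alpha/(1-p)$ in (2.10),

$$
\frac{pK^3}{(1-p)^2}\le\frac{4\delta}{\alpha^2}\le\frac{p}{(1-p)^2}. \tag{4.3}
$$

Both outer expressions increase from 0 to infinity with $p$. For the left one, this follows from $K\ge1-p$ and $3b<2$, where $b=403/640$. Hence $a_*$ and $\delta$ confine $p$, and through (2.7) also $q$, to an explicit interval.

The minimum of $K^3/(1-p)$ is $\frac{27}{4}b(1-b)^2>4/7$. For any dilute solution we therefore have

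$$
\boxed{\;\frac q{1-q}\le\frac{7\,\delta}{\alpha^3a_*}\;} \tag{4.4}
$$

As $p\to0$ this becomes an equality with 4 in place of 7. Neither $M$, $\mu$ nor the distance enters.

As an illustration, a measurement $a_*=0.5$ with $\delta<10^{-3}$ would give $p<0.22$ and $q<0.81$ from (4.3). The test needs only a Kerr reflection model whose redshift is allowed to differ from that of the host. The ionization state must be fixed by the rest of the spectrum, since it alone can move $E_0$ from 6.4 to 6.97 keV.

The shift is not degenerate with the spin, the inclination or a smooth emissivity. The line has kinks and edges whose energies do not depend on the emissivity [16]. For small $\theta$, the ring at the ISCO produces two of them, at

$$
E_\pm=\zeta E_0\,g_I\,[1\pm c_I\theta+O(\theta^2)] .
$$

Here $g_I=1/u^t$ at the Kerr ISCO, and $c_I>0$ is the angular velocity of that ring times its apparent radius.

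The blue edge follows from maximizing $v\theta-3v^2/2$. It lies at $E_b\simeq\zeta E_0(1+\theta^2/6)$, provided the inner disk includes $r=9M_0/\theta^2$. Thus $E_b$ gives $\zeta$, the ratio $(E_++E_-)/E_b$ gives $g_I$, and $E_+-E_-$ gives $\theta$. Since $d\ln g_I/da_*=-1/(2\sqrt6)$ at $a_*=0$, the map $(\zeta,a_*,\theta)\mapsto(E_-,E_+,E_b)$ is locally invertible at small spin and inclination.

### Weighing the hair with an unknown emissivity

Suppose now that the line comes from radii of order $\ell$, as for a truncated disk. Assume that the local emission is isotropic and that $v$ decreases outwards, which holds for sufficiently small $p$. The radial emissivity is arbitrary.

The photon flux from a disk element is proportional to its apparent area, its emissivity and $(E/E_0)^3$. We remove the last factor by defining the normalized profile

$$
P(\xi)\,d\xi\propto(E_0/E)^3N(E)\,dE .
$$

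Each ring then contributes uniformly in $\varphi$, up to $O(\eta^2)$. Let $f(u)\,du$ be the unknown weight of the rings with projected speed $u=v\sin i$. For $s=O(1/\eta)$, Eq. (3.5) gives

$$
\hat P(s)\equiv\int P\,e^{\mathrm is\xi}d\xi=\int f(u)\,J_0(su)\,[1-\mathrm is\Delta(u)]\,du+O(\eta^2). \tag{4.5}
$$

The real part is $O(1)$ and the imaginary part is $O(\eta)$, so both dominate the error. Their leading terms are the Hankel transform of $f/u$ and $-s$ times that of $f\Delta/u$. Inverting these two leading terms and dividing, the emissivity cancels wherever $f\neq0$:

$$
\Delta(u)=-\frac{\int_0^\infty{\rm Im}\hat P(s)\,J_0(su)\,ds}{\int_0^\infty{\rm Re}\hat P(s)\,J_0(su)\,s\,ds}. \tag{4.6}
$$

For rings well inside the cloud, $H$ is constant and $d\Delta/du^2=3/(2\sin^2i)$. This fixes $i$, and hence $H=\Delta-3v^2/2$ as a function of $v$.

Finally, $H=-U-v^2$ and $dU=v^2d\ln r$ imply $dH=-v^2\,d\ln(rv^2)$. The quantity $rv^2$ tends to $M$ outside the cloud and to $M_0$ inside it. Integrating inwards,

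$$
\boxed{\;-\ln(1-p)=\int\frac{dH}{v^2}\;} \tag{4.7}
$$

If the disk covers only part of the cloud and $i$ is known, the same integral gives the ratio of $rv^2$ at its two edges. Once $p$ and the inner value $H=\delta$ are known, (2.9) gives $\eta$ and (2.7) gives $q$.

Recovering the emissivity from a line at fixed metric is an established technique [17], as is comparing the redshift of disk lines with their width [18]. Equations (4.6) and (4.7) show that at leading order one profile determines both the emissivity and the mass distribution. We have not studied how noise affects this inversion.

## 5 Summary and conclusions

We have derived the iron line of KBHsSH whose horizon is small compared with their hair. Where Ref. [4] had three numerical examples, Eq. (3.3) covers a two-parameter region containing every $q\in(0,1)$. The line responds to the depth $\delta$ of the potential well of the hair. This depth is positive along the whole boson star boundary and obeys (2.10) for dilute hair.

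A large $q$ need not produce a visible effect, so the success of Kerr fits does not by itself exclude any $q<1$. For dilute hair, the spin and the shift together give the bound (4.4). The line of a disk crossing the cloud determines the mass of the hair for any radial emissivity.

The expansion does not control solutions in which the horizon and the cloud have comparable sizes, including those with nearly extremal spin. For configuration III, at $\eta=0.415$, extrapolating our formulas gives a shift of about 14 eV and a change of inclination below $0.1^\circ$. This does not account for the much larger inclination bias in the fits of Ref. [4], and the difference deserves a numerical check.

Our statements concern stationary solutions. Their formation times grow rapidly as $\eta$ decreases, and their lifetimes are limited by higher modes and by self-gravity [19]. Both effects must be included before a bound on the hair of a given source is turned into a bound on the scalar field itself.
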